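\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On point sets with few directions and large cliques in generalized Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $q$ points in $AG(2,q)$ with fewer than $(q+3)/2$ directions is known to be linear over a subfield. We prove a version of this for sets of any size, and hence for all Cartesian products: in characteristic $p$, a non-collinear set $U$ either determines more than $\frac{p-1}{2p-1}|U|+1$ directions, or determines the same directions as its span over a subfield. We also show that every clique of size greater than $\sqrt{2q/d}$ in the generalized Paley graph $GP(q,d)$ lies in a clique which is an affine copy of a subfield. For cubic Paley graphs, we lower Yip's bound $0.769\sqrt q+1$ to $0.648\sqrt q+1$. For graphs of prime order $p$, we improve the Hanson--Petridis bound $\sqrt{p/d}+1$ to $O\big(\sqrt p/d+(p/d)^{1/3}\big)$.
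\end{abstract}

\maketitle

\section{Introduction}
Throughout, $q$ is a power of a prime $p$, and all finite fields are taken inside a fixed algebraic closure of $\F_p$. All implied constants are absolute.

In \cite{Yip21}, Yip studied two problems over $\F_q$: the number of directions determined by a Cartesian product, and the clique number of generalized Paley graphs. In both problems, the bounds known over prime fields fail over $\F_q$ because of subfields. We show that, up to a small constant factor, subfields are the only obstruction. We then improve the clique bound over prime fields as well.

\subsection{Point sets with few directions}
For a subset $U$ of the affine plane $AG(2,q)$, let
\[
D(U)=\Big\{\frac{b-b'}{a-a'}:\ (a,b)\neq(a',b')\in U\Big\}\subset\F_q\cup\{\infty\}
\]
be the set of directions it determines. R\'edei \cite{Re} and Sz\H{o}nyi \cite{Sz} proved that $|D(U)|\ge(|U|+3)/2$ if $q=p$, $|U|\le p$ and $U$ is not collinear. For general $q$, the exceptions are known when $U$ has exactly $q$ points.

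\begin{thm}[\cite{BBBSS,Ball,Szi26}]\label{old}
If $U\subset AG(2,q)$, $|U|=q$ and $|D(U)|<(q+3)/2$, then $U$ is a translate of a vector space over a subfield of $\F_q$.
\end{thm}

See \cite{SziL} for related recent work on blocking sets. For smaller sets, Fancsali, Sziklai and Tak\'ats \cite{FST} bounded $|D(U)|$ from below in terms of an algebraically defined power of $p$, which they did not relate to a subfield. Dona \cite{Do} showed that a non-collinear set with $|U|\le q$ determines at least $|U|/\sqrt q$ directions if $q$ is a square, and at least $|U|/(\sqrt{q/p}+1)$ otherwise. The lack of a geometric description of small sets with few directions is noted in \cite{Mo}. Our first main result gives such a description.

\begin{thm}\label{A}
Let $U\subset AG(2,q)$ be non-collinear, and suppose that
\[
|D(U)|\le \frac{p-1}{2p-1}\,|U|+1 .
\]
Then there is a subfield $\F_\sigma$ of $\F_q$ such that the $\F_\sigma$-span $V$ of $U-U$ satisfies
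\[
D(V)=D(U)\qquad\text{and}\qquad \frac{|V|}{\sigma}+1\le|D(U)|\le\frac{|V|-1}{\sigma-1}.
\]
\end{thm}

The constant $\frac{p-1}{2p-1}$ tends to $\frac12$ as $p\to\infty$, and for no $p$ can it be replaced by a number larger than $\frac12$. Indeed, let $H$ be a proper subgroup of $\F_q^*$ with $|H|>\sqrt q$. The classical example $U=\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times H)$ determines $(|U|+3)/2$ directions, while its $\F_p$-span is the whole plane.

The proof also gives the optimal form of Dona's bound.

\begin{cor}\label{sharp}
Suppose that $q$ is not prime, and let $\F_{q_0}$ be the largest proper subfield of $\F_q$. If $U\subset AG(2,q)$ is non-collinear and $|U|\le q$, then $|D(U)|\ge |U|/q_0+1$.
\end{cor}

Equality holds for $U=\F_{q_0}\times B$, where $B$ is any nonzero proper $\F_{q_0}$-subspace of $\F_q$.

\subsection{Cartesian products}
Let $A,B\subset\F_q$ have at least two elements each, with $|A||B|<q$. For $q=p$, Di Benedetto, Solymosi and White \cite{DSW} proved that $A\times B$ determines at least $|A||B|-\min\{|A|,|B|\}+2$ directions. Yip obtained bounds of this order over $\F_q$ under congruence conditions, or with positive probability for a random $B$ \cite[Theorems 1.6 and 1.7]{Yip21}. He later proved the following.

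\begin{thm}[\cite{Yip23}]\label{Y}
If $|A|=m$ and $|B|=n$, then
\[
|D(A\times B)|\ge mn-\min\{p^{s_1}(n-1),\,p^{s_2}(m-1)\}+1,
\]
where $s_1,s_2$ are the largest integers with $p^{s_1}n\le q$ and $p^{s_2}m\le q$.
\end{thm}

This is strong for large sets, but it says nothing if $m,n\le\sqrt{q/p}$. Since the span of $(A-A)\times(B-B)$ is the product of the two spans, Theorem~\ref{A} gives a bound for sets of every size.

\begin{cor}\label{prod}
Let $A,B\subset\F_q$ have at least two elements each. Then either
\[
|D(A\times B)|>\frac{p-1}{2p-1}\,|A||B|+1,
\]
or there is a subfield $K$ of $\F_q$ such that the $K$-spans $A'$ of $A-A$ and $B'$ of $B-B$ satisfy $D(A'\times B')=D(A\times B)$ and $|A'||B'|<|K||A||B|/2$.
\end{cor}

For example, the first alternative holds for $A\times A$ whenever $A\subset\F_{p^2}$ has at most $p$ elements and lies in no affine copy of $\F_p$. Mohammadi \cite{Mo} proved this, with the constant $\frac12$, for $p^{2/3}\ll|A|<p$, and asked about smaller sets.

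\subsection{Cliques in generalized Paley graphs}
Let $d\ge2$ and $q\equiv1\pmod{2d}$. In the generalized Paley graph $GP(q,d)$, two elements of $\F_q$ are adjacent when their difference is a nonzero $d$-th power. We write $h=(q-1)/d$. A \emph{subfield clique} is a clique of the form $u+vK$, where $K$ is a subfield and $v\ne0$.

The clique number $\omega(GP(q,d))$ is at most $\sqrt q$. For $q=p$, Hanson and Petridis \cite{HP} proved that a clique of size $m$ satisfies
\begin{equation}\label{HP}
m(m-1)\le h .
\end{equation}
Yip \cite[Theorems 1.8 and 1.9]{Yip21} improved the bound $\sqrt q$ by a constant factor for $d=3$, and by a lower order term for $d\ge3$ and almost all non-squares $q$. Theorem~\ref{Y} gives $\omega(GP(q,d))\le\sqrt{q/d}+\sqrt{q/p}$ for all non-squares \cite{Yip23}. That bound does not cover squares, and its second term dominates when $d>p$. Our second main result has neither drawback, and it applies to all cliques.

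\begin{thm}\label{B}
Let $Q$ be the largest power of $p$ with $Q<\sqrt q$, and let $r$ be the remainder of $h$ on division by $Q$. If a clique of size $m$ in $GP(q,d)$ is not contained in a subfield clique, then
\[
m^2\le 2h\qquad\text{and}\qquad (m-1)(m-r)\le h .
\]
\end{thm}

In particular, either $\omega(GP(q,d))<\sqrt{2q/d}$, or every maximum clique is a subfield clique. For square $q$, the second inequality gives $m\le\sqrt{q/d}+\sqrt q/p$, and for $q=p^2$ it is exactly \eqref{HP}. Theorem~\ref{B} is thus also a stability version of the theorems of Blokhuis \cite{Bl} and Sziklai \cite{Szi99} on cliques of size $\sqrt q$. For $d=3$, it improves both constants $0.718$ and $0.769$ of \cite[Theorem 1.8]{Yip21}.

\begin{cor}\label{cubic}
Let $q\equiv1\pmod 6$. Then $\omega(GP(q,3))<0.648\sqrt q+1$, unless $q$ is a square and $3\mid\sqrt q+1$.
\end{cor}

Our third main result goes below \eqref{HP} in prime fields.

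\begin{thm}\label{C}
If $p\equiv1\pmod{2d}$ is prime, then
\[
\omega(GP(p,d))\ll\frac{\sqrt p}{d}+\Big(\frac pd\Big)^{1/3}.
\]
\end{thm}

For fixed $d$ and large $p$, this saves a factor of order $\sqrt d$ over the Hanson--Petridis bound.

\subsection{How the results are related, and what remains open}
If $C$ is a clique, then $C\times C$ determines at most $h+2$ directions. So Theorem~\ref{A} already shows that a large clique lies in a clique which is an affine subspace. Theorems~\ref{B} and~\ref{C} go further by using the fact that the nonzero finite directions lie in a multiplicative group. The three proofs are independent of one another.

Three natural statements are not proved here. We do not know whether Theorem~\ref{A} holds under the hypothesis $|D(U)|<(|U|+3)/2$. We do not know whether \eqref{HP} holds for all $q$ and all cliques not contained in a subfield clique. Finally, because of its implied constant, Theorem~\ref{C} does not improve \eqref{HP} for small $d$, and in particular not for $d=2$.

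\section{R\'edei polynomials}
In this section and the next, $U$ is non-collinear. After an affine change of coordinates, we may assume that $(0,0)\in U$ and $\infty\in D(U)$. Put
\[
D_0=D(U)\setminus\{\infty\},\qquad N=|D_0|\ge2,\qquad \Delta(Y)=\prod_{y\in D_0}(Y-y).
\]
The elements $b-aY$ of $\F_q(Y)$, for $(a,b)\in U$, are distinct. Hence a polynomial in $X$ of degree less than $|U|$ that vanishes at all of them is zero.

\subsection{An interpolation polynomial}
The first lemma is a form of the standard construction of R\'edei and Sz\H{o}nyi; compare \cite{FST}.

\begin{lem}\label{P}
There is $P\in\F_q[X,Y]$, of total degree at most $N$, such that
\begin{equation}\label{eqP}
P(b-aY,Y)=a\Delta(Y)
\end{equation}
for all $(a,b)\in U$. For each $y\in D_0$, the polynomial $P(X,y)$ is nonzero.
\end{lem}

\begin{proof}
Let $T(X,Y)$ be the remainder of $X^q$ on division by the R\'edei polynomial $\prod_{(a,b)\in U}(X+aY-b)$. Then $X-T$ has total degree at most $q$ and degree less than $|U|$ in $X$. At $X=b-aY$ it takes the value $a(Y^q-Y)$. If $y\in\F_q\setminus D_0$, then $X-T(X,y)$ has the $|U|$ distinct roots $b-ay$, so it is zero. We may therefore take $P=(X-T)/\prod_{y\in\F_q\setminus D_0}(Y-y)$.

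Suppose that $P=(Y-y)P_1$ with $y\in D_0$. Then $P_1(b-ay,y)=a\Delta'(y)$ on $U$, and $\Delta'(y)\neq0$. This is impossible, since two points of $U$ with different $a$ have the same $b-ay$.
\end{proof}

Let $U^*\supset U$ be the set of all $(a,b)\in\F_q^2$ satisfying \eqref{eqP}. If $y\in D_0$ and $(a,b)\in U^*$, then $b-ay$ is a root of $P(X,y)$. Hence
\begin{equation}\label{lines}
\text{for each $y\in D_0$, at most $N$ lines of slope $y$ meet $U^*$.}
\end{equation}
It also follows that $\nu:=\deg_XP$ satisfies $1\le\nu\le N$.

\subsection{Extracting roots}
Differentiating in $Y$ and extracting roots of $p$-power order are ideas from \cite{BBBSS,Ball}. There they are applied to the R\'edei polynomial of a set of $q$ points. We apply them to $P$ instead.

\begin{lem}\label{F}
Suppose that $|U|\ge2N$. Then there are a power $s$ of $p$ with $p\le s\le N$, and polynomials $F(X,Y)$, $\alpha(Y)$, $\beta(Y)$ of total degree at most $N/s$, such that $P=F^s-X\beta^s$ and
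\begin{equation}\label{eqF}
F(b-aY,Y)=a^{1/s}\alpha(Y)+b^{1/s}\beta(Y)\qquad\text{for all }(a,b)\in U^*.
\end{equation}
Moreover, $\deg_XF\le\nu/s$, the polynomial $\beta$ has no root in $D_0$, and $W:=\alpha'\beta-\alpha\beta'\neq0$.
\end{lem}

\begin{proof}
Differentiating \eqref{eqP} gives $P_Y=a(P_X+\Delta')$ at $X=b-aY$. So $\Delta P_Y-P\,(P_X+\Delta')$ vanishes at all these values of $X$. Its degree in $X$ is less than $2\nu\le|U|$, whence
\[
\Delta P_Y=P\,(P_X+\Delta').
\]
Comparing degrees in $X$ shows that $P_X+\Delta'$ depends only on $Y$. It has degree less than $N$, and it vanishes on $D_0$ by Lemma~\ref{P}. Thus $P_X=-\Delta'$ and $P_Y=0$, and therefore $\Delta''=0$.

It follows that all first partial derivatives of
\[
P+X\Delta',\qquad \Delta-Y\Delta',\qquad \Delta'
\]
vanish, so these three polynomials are $p$-th powers. They are not all constant, as $N\ge2$. Write them as $F^s,\alpha^s,\beta^s$, where $s$ is the largest possible power of $p$. Then \eqref{eqF} is the $s$-th root of the identity obtained by adding $(b-aY)\Delta'$ to \eqref{eqP}. The degree bounds are clear. Since $\Delta=\alpha^s+Y\beta^s$ is squarefree, $\alpha$ and $\beta$ are coprime, and $\beta^s=\Delta'$ has no root in $D_0$.

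Suppose that $W=0$. Then $\alpha'=\beta'=0$ by coprimality, and differentiating \eqref{eqF} gives $F_Y=aF_X$ at $X=b-aY$. As before, this forces $\Delta F_Y=PF_X$. Since $\deg_XF<\nu$, we get $F_X=F_Y=0$. So $F,\alpha,\beta$ are $p$-th powers, contrary to the choice of $s$.
\end{proof}

Let $F^{(i)}$ be the $i$-th Hasse derivative in $X$, so that $F(X+t,Y)=\sum_i F^{(i)}t^i$, and put
\[
I=\{i\ge1: F^{(i)}\ne0\}.
\]
Since $(F^{(i)})^{(n-i)}=\binom niF^{(n)}$, we have
\begin{equation}\label{closed}
n\in I,\quad i\ge1,\quad \tbinom ni\not\equiv0\pmod p\quad\Longrightarrow\quad i\in I.
\end{equation}
Now divide \eqref{eqF} by $\beta$, replace $Y$ by $Y+t$, and compare the coefficients of $t^n$. For $n\ge1$ and $(a,b)\in U^*$, this gives
\begin{equation}\label{taylor}
\sum_{i=0}^n c_{n,i}(b-aY,Y)\,a^i=\rho_n(Y)\,a^{1/s}.
\end{equation}
Here $(-1)^ic_{n,i}$ is the Hasse derivative of $F/\beta$ of order $i$ in $X$ and $n-i$ in $Y$, and $\rho_n$ is the $n$-th Hasse derivative of $\alpha/\beta$. All denominators are powers of $\beta$, and
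\begin{equation}\label{coeff}
c_{n,n}=(-1)^nF^{(n)}/\beta,\qquad c_{n,i}=0\ \text{ for } i\notin I\cup\{0\},\qquad \rho_1=W/\beta^2 .
\end{equation}

\section{Directions determined by a point set in $AG(2,q)$}
In this section we prove Theorem~\ref{A} and Corollary~\ref{sharp}. The idea is that a line with three points of $U^*$ forces a derivative of $F$ to vanish, unless $F$ is linear over a subfield.

\subsection{Lines with at least three points}
Assume that $|U|\ge2N$, and keep the notation of Section~2. Call $y\in D_0$ \emph{regular} if $W(y)\ne0$. Since $\deg W<2N/s\le N$, there is a regular direction.

Let $\cS$ be the set of $\sigma\ge3$ such that $\F_\sigma\subset\F_s\cap\F_q$. Call $\sigma\in\cS$ \emph{linear} if $I\subset\{1,\sigma,\sigma^2,\dots\}$. If $\sigma$ is not linear, let $n(\sigma)$ be the least element of $I$ that is not a power of $\sigma$.

\begin{lem}\label{local}
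Let $y$ be regular, and suppose that $S=\{a:(a,x_0+ay)\in U^*\}$ has at least three elements. Fix distinct $a_0,a_1\in S$, and let $\F_\sigma$ be the field generated by the ratios $(a-a_0)/(a_1-a_0)$ with $a\in S$.
\begin{enumerate}
\item We have $\sigma\in\cS$ and $|S|\le\sigma$.
\item If $\sigma$ is not linear, then $x_0$ is a root of $F^{(n(\sigma))}(X,y)$.
\item If in addition $2\notin I$ and this root is simple, then $|S|\le\sigma/p+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a function on $S$ \emph{affine} if it agrees with a polynomial of degree at most $1$. An automorphism of $\F_q$ is affine on $S$ if and only if it fixes the ratios above, that is, if and only if it fixes $\F_\sigma$ pointwise.

Put $Y=y$ in \eqref{taylor}. The coefficients $c_{n,i}(x_0,y)$ are then the same for all $a\in S$. The case $n=1$ shows that $a^{1/s}$ is affine, because $\rho_1(y)\ne0$. Hence $\F_\sigma\subset\F_s$. The ratios are distinct, so $3\le|S|\le\sigma$. This proves (1).

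Now let $n=n(\sigma)$. Every $i\in I$ with $i<n$ is a power of $\sigma$, so $a^i$ is affine. If $n$ is not a power of $p$, there is $0<t_1<n$ with $\binom n{t_1}\not\equiv0\pmod p$. By \eqref{closed}, both $t_1$ and $t_2=n-t_1$ are then powers of $\sigma$.

Suppose that $F^{(n)}(x_0,y)\ne0$. Then $a^n$ is affine, by \eqref{taylor} and \eqref{coeff}. If $n$ is a power of $p$, this makes $n$ a power of $\sigma$, which it is not. Otherwise, $a^n=a^{t_1}a^{t_2}$ is a product of two nonconstant affine functions, and such a product is not affine on three points. This proves (2).

Under the hypotheses of (3), we have $(n+1)F^{(n+1)}(x_0,y)\ne0$. Also $F_{XX}=2F^{(2)}=0$, so $n(n+1)F^{(n+1)}=(F_{XX})^{(n-1)}=0$. Hence $p\mid n$.

Suppose that $n$ is not a power of $p$. Since $p\mid n$ and $n\ne2$, both $t_1$ and $t_2$ exceed $1$. Then $\binom{n+1}{t_1+1}\equiv\binom n{t_1}\not\equiv0\pmod p$, so $t_1+1\in I$ by \eqref{closed}. This contradicts the minimality of $n$. So $n$ is a power of $p$.

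Now \eqref{taylor}, with $n+1$ in place of $n$, gives constants $c,c',c''$ such that
\[
(a+c)\,a^n=c'a+c''\qquad\text{for all }a\in S.
\]
If $c''=cc'$, then $(a+c)(a^n-c')=0$, which has at most two solutions. Hence $c''\ne cc'$, and $a\mapsto a^n$ agrees on $S$ with a M\"obius transformation. All cross-ratios of $S$ therefore lie in $\F_n\cap\F_\sigma$. This is a proper subfield of $\F_\sigma$, as $n$ is not a power of $\sigma$. A point is determined by its cross-ratio with three fixed points, so $|S|\le\sigma/p+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
We need $|U|\le q_0N$, so we may assume that $|U|\ge2N$. Then $s\le N<q$, and $\F_s\cap\F_q$ is a proper subfield of $\F_q$. By Lemma~\ref{local}(1), each line in a regular direction contains at most $q_0$ points of $U$. Now apply \eqref{lines}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The hypothesis of the theorem says that
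\begin{equation}\label{hyp}
|U|\ge2N+\frac N{p-1}.
\end{equation}

We first show that $2\notin I$. Eliminating $a^{1/s}$ between the cases $n=1$ and $n=2$ of \eqref{taylor}, we find that
\[
F^{(2)}a^2+G_1a+G_0=0\qquad\text{at } X=b-aY.
\]
Here $G_0,G_1\in\F_q(Y)[X]$ have degree at most $\nu/s$ and do not depend on $(a,b)$. Substitute $a=P/\Delta$. If $F^{(2)}\ne0$, we obtain a polynomial in $X$ of degree exactly $2\nu+\deg_XF^{(2)}<2N+N/p$ with $|U|$ roots. This contradicts \eqref{hyp}.

Next we choose a direction. Fewer than $2N/s$ elements of $D_0$ are not regular. For each nonlinear $\sigma\in\cS$, the polynomial $F^{(n(\sigma))}(X,y)$ is zero for at most $N/s$ values of $y$. Since $|\cS|\le s-2$, we can fix a regular $y$ for which all these polynomials are nonzero.

Their second derivatives vanish, because $2\notin I$. So each of their roots is either simple or of multiplicity at least $p$. By Lemma~\ref{local}, a line of slope $y$ with $|S|\ge3$ and with nonlinear $\sigma$ satisfies
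\[
|S|-2\le\frac\sigma p\operatorname{ord}_{X=x_0}F^{(n(\sigma))}(X,y).
\]
If no $\sigma\in\cS$ were linear, then summing over the lines of slope $y$ and using \eqref{lines} would give
\[
|U|-2N\le\sum_{\sigma\in\cS}\frac\sigma p\cdot\frac Ns<\frac Np\Big(1+\frac1p+\frac1{p^2}+\cdots\Big)=\frac N{p-1},
\]
contrary to \eqref{hyp}. So there is a largest linear element $\sigma$ of $\cS$.

Every positive exponent of $X$ in $F$ lies in $I$, and so is a power of $\sigma$. The same holds for $P=F^s-X\beta^s$, as $s$ is a power of $\sigma$. Also $P(0,Y)=0$, because $(0,0)\in U$. Thus $P$ is $\F_\sigma$-linear in $X$, and $U^*$ is an $\F_\sigma$-space containing $V$. If $(a,b)\in U^*$ and $a\ne0$, then putting $Y=b/a$ in \eqref{eqP} gives $\Delta(b/a)=0$. Hence $D(U^*)=D(V)=D(U)$. Each direction contains a one-dimensional $\F_\sigma$-subspace of $V$, so $|D(U)|\le(|V|-1)/(\sigma-1)$.

Finally, apply Lemma~\ref{local} to the line of slope $y$ through the origin. Here $S$ is a nonzero $\F_\sigma$-space. If $|S|>\sigma$, then its field of ratios has order $\sigma'>\sigma$, so $\sigma'$ is not linear and $F^{(n(\sigma'))}(0,y)=0$. But all positive exponents of $X$ in $F$ are powers of $p$, so $F^{(n(\sigma'))}$ does not depend on $X$. This contradicts the choice of $y$. Hence each line of slope $y$ that meets $U^*$ does so in exactly $\sigma$ points, and \eqref{lines} gives $|V|\le|U^*|\le\sigma N$. \qed

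\section{Cliques in generalized Paley graphs of prime power order}
In this section $p$ is odd, and $C$ is a clique of size $m\ge2$ in $GP(q,d)$. Thus $(a-b)^h=1$ for all distinct $a,b\in C$. For such $a$ and $b$, the map $x\mapsto(x-a)/(b-a)$ is an automorphism of the graph, so we may assume that $0,1\in C$.

\subsection{The Hanson--Petridis polynomial}
The following lemma is due to Hanson and Petridis \cite{HP}, in the form given in \cite[Theorem 5.8]{Yip21}. We recall the proof, since we need it for cliques that are not maximum.

\begin{lem}\label{step}
If $1\le l\le m$ and $\binom{h+l-1}{h}\not\equiv0\pmod p$, then $l(m-1)\le h$.
\end{lem}

\begin{proof}
Take $C'\subset C$ of size $l$. Choose weights $c_a$, for $a\in C'$, such that $\sum c_a(-a)^j$ is $0$ for $0\le j<l-1$ and is $1$ for $j=l-1$. Then $\sum c_a(x-a)^{h+l-1}-1$ has degree exactly $h$. Expanding at $b\in C$ shows that it vanishes to order at least $l-1$ if $b\in C'$, and to order at least $l$ otherwise. So $l(l-1)+(m-l)l\le h$.
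\end{proof}

\subsection{An auxiliary polynomial in two variables}
When Lemma~\ref{step} is weak, the clique will satisfy an identity of the following form.

\begin{lem}\label{Psi}
Let $s>1$ be a power of $p$, let $1\le e,l<m$, and suppose that
\begin{equation}\label{carlitz}
(a^s-b^s)^e=(a-b)^l\qquad\text{for all }a,b\in C.
\end{equation}
\begin{enumerate}
\item There is a polynomial $\Psi(x,Z)$, monic of degree $l$ in $x$, and of degree $e$ in $Z$ with constant leading coefficient, such that
\[
\Psi(b,Z)=(b^s-Z)^e\quad\text{and}\quad\Psi(x,b^s)=(x-b)^l\qquad\text{for all }b\in C.
\]
\item Suppose also that $C$ generates the field $\F_q$ and that $se<q$. Then every factor $\Phi$ of $\Psi$ with $p\nmid\deg_x\Phi$ satisfies $2\deg_Z\Phi\ge m+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\Psi$ by the first identity and Lagrange interpolation in $x$. Then $\deg_x\Psi<m$, and the coefficient of $Z^e$ is $(-1)^e$. By \eqref{carlitz}, the polynomials $\Psi(x,b^s)$ and $(x-b)^l$ agree on $C$, so they are equal. This holds for $m>e$ values of $b^s$, so $\Psi$ is monic of degree $l$ in $x$. This proves (1).

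For (2), let $\Phi$ be monic of degree $l'$ in $x$, and of degree $e'$ in $Z$. Its leading coefficient in $Z$ is a constant $c$. So for $b\in C$ we have
\[
\Phi(x,b^s)=(x-b)^{l'},\qquad \Phi(b,Z)=c\,(Z-b^s)^{e'}.
\]
Write the coefficient of $x^{l'-1}$ in $\Phi$ as $-l'g(Z)$. Then $g(b^s)=b$ for all $b\in C$. Suppose that $2e'\le m+2$. We claim that, for every $b\in C$,
\begin{equation}\label{inv}
(b-g(Z))\,\Phi_x(b,Z)=l'\,\Phi(b,Z).
\end{equation}
This is clear if $l'=1$. If $l'\ge2$, then $g$ and $\Phi_x$ have degree at most $e'-1$ in $Z$. In particular $e'\ge2$, as $g$ is not constant. Both sides of \eqref{inv} then have degree at most $2e'-2\le m$. They agree at $Z=a^s$ for all $a\in C$, and both vanish to order at least $2$ at $Z=b^s$. Their difference has at least $m+1$ zeros, counted with multiplicity, which proves the claim.

By \eqref{inv}, $g(Z)-b$ is a constant times $(Z-b^s)^k$, where $k=\deg g\le e$. Taking $b=0$ and $b=1$ gives $g=Z^k$ and $Z^k-1=(Z-1)^k$. So $k$ is a power of $p$. The automorphism $x\mapsto x^{sk}$ fixes $C$ pointwise, and hence fixes $\F_q$. This is impossible, since $1<sk<q$.
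\end{proof}

Identity \eqref{inv} plays the role of the inversion $x\mapsto1/x$ in Blokhuis's argument \cite{Bl}.

\subsection{Proof of Theorem \ref{B}}
We first reduce to the case where $C$ generates $\F_q$. Let $H$ be the group of nonzero $d$-th powers, and let $K$ be the field generated by $C$. By hypothesis, $H\cap K$ is a proper subgroup of $K^*$, so $C$ is a clique in a generalized Paley graph on $K$. Suppose that the two inequalities hold for that graph. If $H\cap K\ne H$, then $m^2\le2|H\cap K|\le h$, which is enough. If $H\cap K=H$, then passing to $K$ leaves $h$ unchanged and does not increase $r$.

So assume that $C$ generates $\F_q$. Assume also that
\begin{equation}\label{big}
m(m-1)>h,
\end{equation}
since otherwise both inequalities hold. By Lemma~\ref{step} and Kummer's theorem, there is a carry when $h$ and $m-1$ are added in base $p$. Let $s$ be the largest power of $p$ for which the remainders of $h$ and $m-1$ modulo $s$ have sum at least $s$. Write $h=h_1s+h_0$ with $0\le h_0<s$, and put
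\[
\mu=\lceil m/s\rceil,\qquad l=\mu s-h_0 .
\]
Then $m-h_0\le l\le m-1$. By the maximality of $s$, there is no carry when $h$ is added to $l-1=(\mu-1)s+(s-1-h_0)$. So Lemma~\ref{step} gives
\begin{equation}\label{lm}
l(m-1)\le h.
\end{equation}
If $s\le Q$, then $h_0\le r$, and \eqref{lm} gives $(m-1)(m-r)\le h$. It therefore suffices to prove that $m^2\le2h$ and $s\le Q$.

If $\mu\ge2$, then $l\ge(\mu-1)s+1\ge m/2+1$. So \eqref{lm} gives $m^2\le2h$. Also $s<m<\sqrt q$, and we are done.

Now let $\mu=1$, so that $m\le s$, and put $e=h_1+1$. Then $se=h+l$, so \eqref{carlitz} holds. By \eqref{big} we have $se<m^2$, so $e<m$. By \eqref{lm} we have $se\le2h<q$. Also $p\nmid l$, because $p\nmid h$. Lemma~\ref{Psi}(2), applied with $\Phi=\Psi$, gives
\begin{equation}\label{mu1}
m+1\le2h_1\le2h/s .
\end{equation}
In particular, $m^2\le2h$.

It remains to rule out $s>Q$, that is, $s^2\ge q$. By \eqref{big} and \eqref{mu1}, we have $s^2<4h<4q/d$. Since $p$ is odd, this forces $q=s^2$ and $d\in\{2,3\}$. If $d=3$ and $s\equiv1\pmod3$, then $h_0=h_1=(s-1)/3$ and $m>l=2h_1+1$, contrary to \eqref{mu1}. In the other cases $d\mid s+1$ and
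\[
e=l=(s+1)/d.
\]
Note that $l\ge3$, by \eqref{mu1}. Consider the polynomial
\[
J=l\,\Psi\Psi_{xx}-(l-1)\Psi_x^2 .
\]

Suppose first that $J\ne0$. We have $\deg_xJ\le2l-2<s$ and $\deg_ZJ\le2l-1$. So $J(x,x^s)$ is nonzero and has degree less than $2ls$. For $b\in C$, the two identities in Lemma~\ref{Psi}(1) give $\Psi=(x-b)^l+(Z-b^s)\Psi_b$, where $\Psi_b(b,b^s)=0$. Hence
\[
\Theta(x):=\Psi(x,x^s)\equiv(x-b)^l\pmod{(x-b)^{s+1}}.
\]
It follows that $J(x,x^s)=l\Theta\Theta''-(l-1)(\Theta')^2$ vanishes at $b$ to order at least $l+s-1$. Therefore $m(l+s-1)<2ls$. Since $s=dl-1$ and $m$ is an integer, this gives $m\le4l/3$ for $d=2$, and $m\le3l/2$ for $d=3$. As $l\ge3$, in both cases $m(m-1)\le l(dl-2)=h$, contrary to \eqref{big}.

So $J=0$. Since $p\nmid l$, the polynomial $\Psi$ has an irreducible factor $\Phi$, of some multiplicity $k$, with $p\nmid k\deg_x\Phi$. Writing $\Psi=\Phi^kG$, we find that
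\[
J\equiv k(k-l)\,\Phi^{2k-2}\,\Phi_x^2\,G^2\pmod{\Phi^{2k-1}}.
\]
As $\Phi$ divides neither $\Phi_x$ nor $G$, we get $k\equiv l\pmod p$. Now $dl\equiv1$ and $d\not\equiv1\pmod p$, so $k\ge2$. Then $2\deg_Z\Phi\le e<m$, which contradicts Lemma~\ref{Psi}(2). \qed

\begin{proof}[Proof of Corollary~\ref{cubic}]
Outside the excluded case, a subfield clique has at most $q^{1/3}<0.648\sqrt q+1$ elements. For the other cliques we use Theorem~\ref{B}. Since $3r\equiv-1\pmod Q$, the remainder $r$ is $(Q-1)/3$ or $(2Q-1)/3$. If $p\equiv1\pmod3$, then $r<Q/3\le\frac13\sqrt{q/7}$. Otherwise $q$ is a square, $p\ge5$, and $r<\frac23\sqrt q/p$. In both cases $r<\frac2{15}\sqrt q$, and so
\[
m-1\le\frac r2+\sqrt{h+\frac{r^2}4}<\frac{1+\sqrt{76}}{15}\sqrt q<0.648\sqrt q. \qedhere
\]
\end{proof}

For $q=p^2$, Lemma~\ref{Psi}(1) gives more.

\begin{prop}\label{psq}
If $d\mid p+1$, then every clique in $GP(p^2,d)$ with more than $(p+1)/d+1$ elements lies in an affine copy of $\F_p$.
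\end{prop}

\begin{proof}
Identity \eqref{carlitz} holds with $s=p$ and $e=l=(p+1)/d<p$, and $m\ge l+2$. Let $\mathcal P_k$ be the space of functions on $C$ given by polynomials of degree at most $k$. The coefficients of $\Psi$ with respect to $Z$ show that $a^{pj}\in\mathcal P_{l-1}$ for $0\le j<l$, and that $a^{pl}\in\mathcal P_l$. The $l$ functions $a^{pj}$ with $j<l$ are linearly independent, so they span $\mathcal P_{l-1}$. Hence $a^p\,\mathcal P_{l-1}\subset\mathcal P_l$.

Write $a^p=f(a)$ on $C$, with $k=\deg f\le l$. If $k\ge2$, then $a^{l+1-k}f(a)$ lies in $\mathcal P_l$, although it has degree $l+1<m$. This is impossible. So $k\le1$, and $0,1\in C$ gives $a^p=a$ on $C$.
\end{proof}

For $d=2$ and primes $p\equiv3\pmod4$ with $p\ge7$, Proposition~\ref{psq} is sharp, by the maximal cliques of size $(p+3)/2$ in \cite{BEHW}. For these primes it answers \cite[Problem 3]{GMS}: there is no maximal clique of size strictly between $(p+3)/2$ and $p$.

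\section{Generalized Paley graphs of prime order}
If $\lambda$ is a cross-ratio of four points of a clique, then both $\lambda$ and $1-\lambda$ are $d$-th powers. An observation of this kind, for ratios of three points, was used by Shkredov \cite{Sh}. We combine it with an incidence bound which shows that there are many cross-ratios.

\subsection{Rich M\"obius transformations}
Given $A\subset\F_p$, call $g\in PGL_2(\F_p)$ \emph{$k$-rich} if its graph contains at least $k$ points of $A\times A$.

\begin{prop}\label{rich}
If $|A|^2\le p$ and $k\ge3$, then the number of $k$-rich transformations is $O(|A|^6/k^5)$.
\end{prop}

Over $\mathbb C$, this is a theorem of Solymosi and Tardos \cite{ST}. Over $\F_p$, one can fix an incidence and apply Lewko's Szemer\'edi--Trotter theorem \cite{Le}, as in \cite{Zhi}. This gives $O(|A|^6/k^4)$, which would cost a factor $\sqrt{\log p}$ in Theorem~\ref{C} and so give nothing for fixed $d$. We instead adapt the polynomial method of \cite{Le,MX} from lines and their slopes to M\"obius transformations and their first two derivatives.

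\begin{proof}
Put $n=|A|^2$ and $K=\overline{\F}_p$. Three points of its graph determine a transformation, so we may assume that $1000<k\le|A|$. Let
\[
E=\lceil1000\,n/k^2\rceil,\qquad L=\lfloor kE/8\rfloor.
\]
Then $E\le1001n/k^2$, $L^2>12nE$, and $2L+2E<kE/2<p$.

\emph{Step 1: lifting.}
The map
\[
(x,g)\mapsto(x,y,u,v)=\Big(x,\ g(x),\ g'(x),\ \frac{g''(x)}{2g'(x)}\Big)
\]
is an isomorphism from $\{(x,g)\in K\times PGL_2(K):g(x)\ne\infty\}$ onto $\Omega=\{u\ne0\}\subset K^4$. Its inverse is given by $g(x+t)=y+ut/(1-vt)$. Let $\Gamma_g\subset\Omega$ be the curve obtained by fixing $g$. Differentiation in $x$ along these curves is the derivation
\[
\partial=\partial_x+u\,\partial_y+2uv\,\partial_u+v^2\,\partial_v .
\]
It does not raise the degree in $(x,y)$, and it raises the degree in $(u,v)$ by at most $1$.

Let $\mathcal V$ be the space of polynomials of degree at most $L$ in $(x,y)$ and at most $E$ in $(u,v)$. The restriction of any $G\in\mathcal V$ to $\Gamma_g$ is a rational function of $x$ whose numerator has degree at most $2L+2E<p$. Hence
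\begin{equation}\label{flat}
\text{if all $\partial^jG$, $j\ge0$, vanish at some point of $\Gamma_g$, then $G$ vanishes on $\Gamma_g$.}
\end{equation}

\emph{Step 2: interpolation.}
We have $\dim\mathcal V>L^2E^2/4>3nE^3$. So there is a nonzero $F\in\mathcal V$ such that
\begin{equation}\label{van}
(\partial^jF)(a,b,u,v)=0\ \text{ in }K[u,v]\qquad\text{for }0\le j<E
\end{equation}
and all $(a,b)\in A\times A$, since these are at most $3nE^3$ linear conditions. Write $F=F_1F_2$, where $F_2$ is the product, with multiplicity, of the irreducible factors $R$ of $F$ with $R\mid\partial R$.

Call $(a,b)\in A\times A$ \emph{bad} if $R(a,b,u,v)=0$ in $K[u,v]$ for such a factor $R$. In that case, \eqref{flat} shows that $R$ vanishes on every $\Gamma_g$ with $g(a)=b$. So $R$ is a constant multiple of the irreducible polynomial $(b-y)(1-v(a-x))-u(a-x)$. This polynomial determines $(a,b)$ and has degree $1$ in $(u,v)$. Hence there are at most $E$ bad points. We discard the at most $E^3$ transformations whose graphs contain three bad points.

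At the other points of $A\times A$, the Leibniz rule shows that $F_1$ satisfies \eqref{van}. So for each remaining $k$-rich $g$, the restriction of $F_1$ to $\Gamma_g$ has at least $(k-2)E>2L+2E$ zeros, counted with multiplicity, and is therefore zero.

Let $G$ be the product of the distinct irreducible factors of $F_1$. Then $G\in\mathcal V$, and $G$ and $\partial G$ are coprime. Each remaining curve $\Gamma_g$ lies on an irreducible component $\Sigma$ of $\{G=\partial G=0\}\cap\Omega$, and all these components are surfaces. We count the curves on two kinds of components.

\emph{Step 3: components on which all $\partial^jG$ vanish.}
Let $\Sigma$ be such a component, and let $\cC$ be the closure of its projection to $PGL_2(K)\subset\PP^3$. The preimage of $\cC$ in $\Omega$ is irreducible, and by \eqref{flat} it lies in $\{G=\partial G=0\}$. So it equals $\Sigma$, and $\cC$ is a curve.

The function field of $\Sigma$ is that of $\cC$ over $K(x)$. In terms of the matrix entries of $g$, we have $y=(g_1x+g_2)/(g_3x+g_4)$. The numerator and denominator have no common zero on the projective closure of $\cC$, because the finitely many singular matrices on that curve are defined over $K$, and $x$ is transcendental. Hence $[K(\Sigma):K(x,y)]=\deg\cC$. By B\'ezout's theorem in the $(u,v)$-plane over $K(x,y)$, the degrees of all these curves $\cC$ have sum at most $E(E+1)$.

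Each condition $g(a)=b$ defines a plane in $\PP^3$. At most two of these $n$ planes contain $\cC$, and each of the others meets $\cC$ in at most $\deg\cC$ points. So the components of this kind carry at most $nE(E+1)/(k-2)$ of the $k$-rich transformations.

\emph{Step 4: the other components.}
For any other component $\Sigma$, let $j=j_\Sigma\ge2$ be least such that $\partial^jG$ does not vanish identically on $\Sigma$. In the local ring $\mathcal O_\Sigma$ of $\Omega$ along $\Sigma$, put $I_i=(G,\partial G,\dots,\partial^iG)$. If $I_i=I_{i+1}$, then $I_i$ is stable under $\partial$, and the chain stops there. Since $I_{j-1}\ne I_j=\mathcal O_\Sigma$, the chain $I_1\subset\dots\subset I_j$ is strictly increasing. Thus the intersection multiplicity $\ell_\Sigma=\operatorname{length}(\mathcal O_\Sigma/I_1)$ satisfies $j_\Sigma\le\ell_\Sigma+1\le2\ell_\Sigma$.

Now work over $K(x)$ in $\PP^1\times\PP^2$, with affine coordinates $y$ and $(u,v)$. Let $\mathcal H$ be the divisor class of bidegree $(L,E+1)$. The curves $\Gamma_g$ become distinct points, and the components containing them become curves. The polynomial $\partial^{j_\Sigma}G$ defines a section of $j_\Sigma\mathcal H$. It vanishes at all our points, but not identically on $\Sigma$. By B\'ezout's theorem, the number of our points on these components is at most
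\[
\sum_\Sigma j_\Sigma\,(\mathcal H\cdot\Sigma)\le2\sum_\Sigma\ell_\Sigma\,(\mathcal H\cdot\Sigma)\le2\mathcal H^3=6L(E+1)^2 .
\]

In total, the number of $k$-rich transformations is $O(E^3+nE^2/k+LE^2)=O(n^3/k^5)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $C$ be a clique of size $m\ge4$ in $GP(p,d)$, so that $m^2\le p$. Let $\Lambda$ be the set of cross-ratios of ordered quadruples of distinct elements of $C$. Two quadruples have the same cross-ratio if and only if some $g\in PGL_2(\F_p)$ maps one to the other. Group these transformations dyadically by their number of points in $C\times C$. By Proposition~\ref{rich}, the number of such pairs of quadruples is
\[
\ll\sum_{i\ge2}2^{4i}\cdot\frac{m^6}{2^{5i}}\ll m^6 .
\]
The Cauchy--Schwarz inequality now gives $|\Lambda|\gg m^8/m^6=m^2$.

Let $H$ be the group of nonzero $d$-th powers. For distinct $a_1,a_2,a_3,a_4\in C$, both
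\[
\lambda=\frac{(a_1-a_3)(a_2-a_4)}{(a_1-a_4)(a_2-a_3)}\qquad\text{and}\qquad 1-\lambda=\frac{(a_1-a_2)(a_4-a_3)}{(a_1-a_4)(a_2-a_3)}
\]
lie in $H$. Since $H=-H$, we obtain
\[
m^2\ll|H\cap(H+1)|.
\]
Expanding the right-hand side in Jacobi sums shows that it is at most $p/d^2+\sqrt p$. This is $O(p/d^2)$ when $d\le(p-1)^{1/4}+1$. When $d>(p-1)^{1/4}+1$, a theorem of Garc\'ia and Voloch \cite{GV} states that $|H\cap(H+1)|\le4|H|^{2/3}$. In both cases $m\ll\sqrt p/d+(p/d)^{1/3}$. \qed

\end{document}
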